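# Coulomb blockade imposes thermal activation on the glassy dynamics of granular insulators

Claude

*Autonomous unpublished manuscript*

**Abstract**: Erasure experiments by Grenet and Delahaye showed that the slow dynamics of insulating granular aluminum is thermally activated. Their activation energies were fit parameters, with a distribution of assumed shape. Here we derive the activation from the electrostatic model of a granular metal with random offset charges. The slow modes are given no barrier of their own: they only tunnel, in the field of fast integer grain charges. We bound the erasure time of a memory dip at all temperatures, for any number of grains and any capacitance matrix, with many-electron tunneling included. At low temperature and without many-electron tunneling, the erasure curve takes the Arrhenius form used in the fits. The mean activation energy then lies between λ/4 and λ/2, where λ is an electrostatic reorganization energy, and both constants are optimal. The two distributions fitted to the data, a single energy and a flat band, arise at these two extremes. The published fits correspond to λ of about 5–12 meV, a fraction of the grain charging energy.

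## 1. Introduction

The low temperature conductance of many disordered insulators relaxes logarithmically and records past gate voltages as "memory dips" [1]. These relaxations long appeared insensitive to temperature, which suggested a quantum glass governed by tunneling [2]. Grenet and Delahaye [3] overturned this view for granular aluminum by building a dip at one temperature and erasing it at another. They fitted the slowdown upon cooling with either one activation energy, 3 ± 0.5 meV, or a flat distribution extending to 5 ± 0.5 meV. Amorphous NbSi also slows down, though not with a fixed activation energy [4].

These analyses insert Arrhenius factors by hand into the independent-mode description of [5, 6]. They leave open why the law should be Arrhenius in an interacting electron system, and what fixes the energies and their distribution. They also do not say whether activation is a property of particular films or of granular insulators in general.

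The mechanism studied here is polaronic, and its ingredients are known. Electronic polarons were introduced by Efros and by Mott [7]. Slow fluctuators polarized by hopping electrons have been used to model the dip [8]. Activated and tunneling rearrangements of electron clusters were estimated in [9]. For a continuous harmonic environment, Marcus [10] found the barrier λ/4. The closest work on granular metals is that of Ioselevich and Sivak [11], who obtain Arrhenius-like conduction from elastically bound stray charges.

Our environment consists instead of integer grain charges. These form a Coulomb glass, and the barrier fluctuates strongly from mode to mode. We show that the Marcus value nevertheless survives as an exact disorder average and controls the erasure time. The tool is the statistical tilt symmetry known from random elastic systems [12]. To our knowledge the resulting bounds are new. The work is theoretical, and all experimental numbers come from [3].

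Section 2 defines the model and section 3 gives the results. Section 4 compares them with experiment and states their limits. The proofs are in the appendices. We set $k_B=1$.

## 2. Model and protocol

Consider a finite array of grains with any positive definite capacitance matrix $C$. For charge vectors in units of $e$, write

$$(y,y')=\tfrac{e^2}{2}\,y^{\mathsf T}C^{-1}y',\qquad \|y\|^2=(y,y).$$

Some junctions are fast. A hop across fast junction $j$ changes the charges by an integer vector $v_j$, and these vectors generate a lattice $\Lambda$.

A slow mode $\sigma=0,1$ may be an ion, or an electron crossing a thick barrier. Its flip displaces the offset charges $q$ by $\delta$:

$$H(n,\sigma)=\varepsilon\sigma+\|n-q-\sigma\delta\|^2,\qquad n\in\Lambda. \tag{1}$$

The components of $q$ and $\delta$ orthogonal to $\Lambda$ only add a constant and shift $\varepsilon$, so we take both vectors in the span of $\Lambda$. The reorganization energy is then

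$$\lambda=\|\delta\|^2 .$$

It is the energy that would be released after a flip if charge could flow continuously through the fast junctions.

A flip may carry with it a simultaneous transfer $v\in\Lambda$ of grain charges. The transitions $(n,0)\leftrightarrow(n+v,1)$ have the rates

$$\gamma\,g_v\,\frac{\rho(z)}{1+e^{2z}},\qquad z=\frac{\Delta H}{2T}, \tag{2}$$

where $\Delta H$ is the energy change in the direction considered. The tunneling rate $\gamma$ does not depend on temperature. The weights obey $g_v\ge0$, $\sum_v g_v=1$ and $g_0>0$. Taking $g_0=1$ excludes many-electron tunneling.

The function $\rho$ is even and satisfies $1\le\rho\le z\coth z$. Its two extremes are familiar:

- $\rho=1$ gives Glauber rates [13]. With $g_0=1$, an uncoupled mode then relaxes at rate $\gamma$ at every temperature, as in an ideal quantum glass.
- $\rho=z\coth z$ gives the orthodox rate for intergrain tunneling [14], up to a prefactor proportional to $T$. That prefactor would multiply the erasure time by the known ratio of the two temperatures, and we omit it.

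We make three assumptions.

**(a) Disorder.** The offsets $q$ are uniform over a unit cell of $\Lambda$. The variables $\varepsilon$ and $\ln\gamma$ have flat distributions. The three are independent.

**(b) Time scales.** The slow modes are mutually independent, and the fast charges equilibrate between flips.

**(c) Linear writing and reading.** The sample is first equilibrated at the building temperature $T_b$. The dip is built by shifting $\varepsilon$ slightly for a time $t_b$. At $t=0$ the shift is removed and the temperature is set to the erasure temperature $T_e$. The dip amplitude $\delta G(t)$ is the sum of the induced changes in $\langle\sigma\rangle$, with couplings independent of $\gamma$, $\varepsilon$ and $q$.

Independent, equally weighted modes with logarithmically distributed rates are also assumed in [3]. Unlike that work, we assume no activation energies.

## 3. Results

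### *3.1 Erasure curve and erasure time*

Let $p_\sigma(n)$ be the Gibbs distribution of the fast charges at fixed $\sigma$. Let $P$ be the equilibrium probability of $\sigma=1$. The mode relaxes at the rate $\gamma K$, with

$$K=\sum_{v,n}g_v\,\rho\,\frac{p_0(n)\,p_1(n+v)}{(1-P)\,p_0(n)+P\,p_1(n+v)} . \tag{3}$$

The erasure curve is (Appendix A)

$$\delta G(t)=\delta G_0\left\langle\ln\!\left(1+\frac{t_b}{t}\frac{K_b}{K_e}\right)\right\rangle . \tag{4}$$

The subscripts refer to the two temperatures. In the average, $q$ is uniform and $P_b$ is independently uniform on $(0,1)$. At $T_e=T_b$ we recover the law $\ln(1+t_b/t)$ of [5, 6].

As in [3, 4], the erasure time $t_e$ is found by extrapolating the short-time logarithmic part of the curve to zero. This gives

$$\ln(t_e/t_b)=\langle\ln K_b\rangle-\langle\ln K_e\rangle . \tag{5}$$

The experiment thus selects the average of a logarithm, which is the kind of average that tilt symmetry can evaluate. In Appendix B we prove that, for every array and every temperature,

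$$\Big\langle\ln\sum_n\sqrt{p_0(n)\,p_1(n)}\Big\rangle=-\frac{\lambda}{4T}. \tag{6}$$

The typical overlap between the two polarization clouds is therefore exactly Arrhenius, whatever the thermodynamic state of the Coulomb glass.

Many-electron tunneling enters the results only through

$$\kappa=\ln\frac1{g_0},\qquad \Phi(T)=\ln\sum_v g_v\,e^{(\delta,v)/2T}.$$

We assume $\Phi$ finite. Both quantities vanish when $g_0=1$.

### *3.2 Acceleration upon heating*

**For every array and every pair of temperatures,**

$$\boxed{\;\ln\frac{t_b}{t_e}\;\ge\;\frac{\lambda}{4T_b}-\frac{\lambda}{2T_e}-(1-\ln2)-\kappa-\Phi(T_b)\;} \tag{7}$$

No asymptotic limit is taken, and no constant depends on the number of grains or the range of the interaction. If the sample contains modes of different geometries, (7) holds with $\lambda$, $\kappa$ and $\Phi$ replaced by their weighted means.

For example, take $g_0=1$ and $\lambda=10$ meV. Heating from 4.2 K to 20 K must then shorten the erasure time by a factor of at least 40.

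Conversely, suppose $g_0=1$ and the erasure time is unchanged on heating to $T_e\ge4T_b$. Then

$$\lambda\le 8(1-\ln2)\,T_b\approx2.5\,T_b .$$

Temperature independent tunneling thus gives temperature independent erasure only if the modes are weakly coupled to the grain charges.

### *3.3 Freezing upon cooling*

Let $\Delta F_T$ be the change in the free energy of the fast charges when $\sigma$ goes from 0 to 1. Define $\Theta=\langle|\Delta F_{T_e}-\Delta F_{T_b}|\rangle$, which measures how much the temperature step biases the modes. **For every array and every pair of temperatures,**

$$\ln\frac{t_e}{t_b}\;\ge\;\frac{\lambda/4-T_b\ln2-\Theta/2}{T_e}-\frac{\lambda}{2T_b}-\kappa-\Phi(T_e). \tag{8}$$

For any given array, $\Theta=O(T_b+T_e)$ at low temperature. For mutually orthogonal $v_j$, meaning capacitively independent junctions, $\Theta\le\sqrt{2\lambda(T_b+T_e)}$ however many there are (Appendix C).

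For $g_0=1$, inequality (8) therefore establishes exponential freezing when $\lambda/T_b$ is large and $T_b/T_e$ is fixed above 2. Inequality (7), applied to cooling, limits that freezing from above.

### *3.4 Distribution of activation energies*

Take $g_0=1$. Let $U_\sigma(n)\ge0$ be the excitation energy of configuration $n$ above the ground state at fixed $\sigma$. Define

$$B(q)=\min_n\max\{U_0(n),U_1(n)\}.$$

This is the cost of the cheapest charge configuration from which a resonant mode can flip. **As $T_b,T_e\to0$ at fixed ratio,**

$$\frac{\delta G(t)}{\delta G_0}=\left\langle\ln\!\left[1+\frac{t_b}{t}\,e^{B(1/T_e-1/T_b)}\right]\right\rangle+R, \tag{9}$$

**and for every array**

$$\boxed{\;\lambda/4\;\le\;\langle B\rangle\;\le\;\lambda/2\;} \tag{10}$$

The remainder $R$ is bounded uniformly in $t$. It is $O(1)$ for $\rho=1$ and $O(\ln(\lambda/T))$ in general, with constants depending on the array and the temperature ratio. To the same accuracy,

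$$\ln(t_e/t_b)=\langle B\rangle\,(1/T_e-1/T_b),$$

which is of order $\lambda/T$.

Equation (9) is the fitting formula of Appendix B of [3], with the distribution of activation energies now fixed by electrostatics. Neither constant in (10) can be improved, as two examples show.

**One fast junction.** Let $\Lambda=\mathbb Zv$, $\|v\|^2=E$ and $\delta=dv$ with $0<d\le1$. A fraction $1-d$ of the modes has $B=0$. For the others, $B$ is **flat on $[0,Ed]$**. The mean is $\lambda/2$, and for $d=1$ the whole distribution is flat.

**Many weakly coupled junctions.** Let the $v_j$ be orthogonal, with parameters $E_j$ and $d_j$. A flip changes the energy of a hop across junction $j$ by $J_j=2|(\delta,v_j)|=2E_jd_j$. Then

$$\langle|B-\lambda/4|\rangle\le\sqrt{\lambda J_{\max}/6}. \tag{11}$$

When $J_{\max}\ll\lambda$, there is a **single activation energy** $\lambda/4$.

## 4. Discussion

### *4.1 The activation energy of granular aluminum*

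The two fits of [3] have mean energies of 3 and 2.5 meV. Equation (10) then gives $\lambda\approx5$–12 meV.

The building temperatures reached 29 K, so the non-asymptotic bound (7) is a safer guide. We use it with $g_0=1$. For cooling from 29 K to 4.2 K, the flat fit corresponds to $\ln(t_e/t_b)\approx5.9$, which requires $\lambda\ge4.4$ meV. If heating accelerates erasure by the same factor, (7) also gives $\lambda\lesssim13$ meV. This upper value is conditional, because the heating curves of [3] are compatible with that factor but do not determine it.

Such values are natural, since the charging energy estimated in [3] is $E_c\approx20$ meV. As an illustration, let a slow electron pass from a large conductor onto a grain that shares a fast junction with an identical neighbour. Neglecting mutual capacitance, $\lambda=E_c/2\approx10$ meV.

Moreover, $\lambda$ depends on which junctions are fast but not on their resistances. This is consistent with the finding of [3] that halving the activation temperature of the conductance did not reduce that of the slow dynamics.

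### *4.2 The room left for a quantum glass*

Suppose each junction independently joins a flip with probability $g_j$ in either direction. Then

$$\kappa\le-\sum_j\ln(1-2g_j),\qquad \Phi=\sum_j\ln\!\left[1+2g_j\left(\cosh\frac{J_j}{4T}-1\right)\right]\le\sum_jg_j\,e^{J_j/4T}.$$

Bounds (7) and (8) are essentially unaffected while the last sum is small. For a single junction this holds down to

$$T^*\simeq \frac{J}{4\ln(1/g)} .$$

At 4.2 K and $J=10$ meV, the condition is $g\ll10^{-3}$. It is much milder when $\lambda$ is shared among many junctions.

Some such restriction is necessary. If $n_0$ and $n_1$ are the unique ground states for $\sigma=0$ and 1, a single term of (3) gives $\liminf_{T\to0}K\ge g_{n_1-n_0}$. Whenever that weight is nonzero, activation ends at low enough temperature. Observing activation therefore does not show that the slow objects climb over barriers of their own.

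### *4.3 Homogeneous insulators and other limits*

The proof of (7) with $g_0=1$ uses the structure of the environment only through (6). It therefore extends to non-interacting localized electrons coupled to a reservoir. Let level $i$ have a flat energy distribution of density $\nu_i$ in a very wide band, and let a flip shift it by $u_i$. Then (6) holds with $\lambda=\frac12\sum_i\nu_iu_i^2$ (Appendix B).

This extension omits interactions among those electrons, so it does not settle the case of indium oxide. Nor does the model explain the non-Arrhenius behaviour of NbSi [4].

Assumption (c) can be relaxed. Suppose the weight of a mode depends on $q$ through a factor of mean one lying between $w_-$ and $w_+$. Then (9) holds with the reweighted distribution, whose mean lies between $w_-\lambda/4$ and $w_+\lambda/2$. Ageing, strongly conducting junctions, and gate steps that rearrange the charges around a mode are outside the treatment.

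## 5. Conclusion

In the electrostatic model of a granular insulator, thermal activation of the glassy dynamics follows from tunneling and Coulomb blockade alone. The erasure time obeys the size-independent bound (7), which also quantifies how much many-electron tunneling can weaken the effect. The Arrhenius formula fitted in [3] emerges at low temperature, and electrostatics fixes its mean activation energy to within an optimal factor of two.

We have shown that this mechanism is sufficient and has the observed order of magnitude. We have not shown that it dominates in the measured films. A test would be to change the grain size or the dielectric environment. Structural barriers need not follow the charging energy, whereas the barriers derived here must.

## Appendix A: derivation of the erasure curve

Put $Z(q)=\sum_{n\in\Lambda}e^{-\|n-q\|^2/T}$ and $F=-T\ln Z$. Both are periodic under $\Lambda$. Then

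$$p_\sigma(n)=\frac{e^{-\|n-q-\sigma\delta\|^2/T}}{Z(q+\sigma\delta)},\qquad P=\frac1{1+e^x},\qquad x=\frac{\varepsilon+\Delta F_T}{T},$$

with $\Delta F_T=F(q+\delta)-F(q)$. For the transition $(n,0)\to(n+v,1)$,

$$e^{2z}=\frac{(1-P)\,p_0(n)}{P\,p_1(n+v)} . \tag{A1}$$

By assumption (b), the flip rates are the averages of (2) over $p_0$ and $p_1$. Using (A1), they equal $\gamma PK$ and $\gamma(1-P)K$, with $K$ given by (3). The occupation $r$ of the mode therefore obeys $\dot r=\gamma K(P-r)$.

To first order, lowering $\varepsilon$ by $u$ for a time $t_b$ changes $r$ by

$$\frac{u}{T_b}P_b(1-P_b)\left(1-e^{-\gamma K_bt_b}\right).$$

Afterwards the written and unwritten samples obey the same linear equation. Their difference decays as $e^{-\gamma K_et}$.

At fixed $q$, we have $P_b(1-P_b)\,|d\varepsilon|/T_b=|dP_b|$. The integral over $\varepsilon$ thus makes $P_b$ uniform without biasing $q$. The remaining integral is

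$$\int_0^\infty\frac{d\gamma}{\gamma}\left(1-e^{-\gamma K_bt_b}\right)e^{-\gamma K_et}=\ln\!\left(1+\frac{t_bK_b}{tK_e}\right),$$

which proves (4). We can rewrite (4) as

$$\frac{\delta G}{\delta G_0}=\ln\frac{t_b}{t}+\left\langle\ln\frac{K_b}{K_e}\right\rangle+\left\langle\ln\!\left(1+\frac{tK_e}{t_bK_b}\right)\right\rangle .$$

Both $\ln K_b$ and $\ln K_e$ are integrable by (B3) below. The last term therefore vanishes as $t\to0$ by dominated convergence, which gives (5).

## Appendix B: proof of the bounds

**Overlaps.** Define $O_v=\sum_n\sqrt{p_0(n)p_1(n+v)}$ and set $y=n-q-\delta/2$. Expanding the squares,

$$\|n-q\|^2+\|n+v-q-\delta\|^2=\|y\|^2+\|y+v\|^2-(\delta,v)+\lambda/2 . \tag{B1}$$

For $v=0$ this gives $O_0=e^{-M/T}$, where

$$M=\frac\lambda4+F\!\left(q+\frac\delta2\right)-\frac{F(q)+F(q+\delta)}2 .$$

The average of a periodic function over a cell is unchanged by a translation. The free energies therefore cancel on average, and $\langle M\rangle=\lambda/4$. This is (6).

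For general $v$, the Cauchy–Schwarz inequality gives $\sum_n e^{-(\|y\|^2+\|y+v\|^2)/2T}\le Z(q+\delta/2)$. Combined with (B1), this yields

$$O_v\le O_0\,e^{(\delta,v)/2T}. \tag{B2}$$

**Rates.** The next two steps adapt standard inequalities for the Bhattacharyya overlap [15].

For a lower bound on $K$, keep only $v=0$ in (3) and use $\rho\ge1$. With $m=(1-P)p_0+Pp_1$ and $\sum_n m=1$, Cauchy–Schwarz gives

$$O_0^2\le\sum_n\frac{p_0p_1}{m}\le \frac K{g_0} .$$

For an upper bound, use (A1) to rewrite (3) as

$$K=\cosh\frac x2\,\sum_{v,n}g_v\sqrt{p_0(n)p_1(n+v)}\;\frac{\rho(z)}{\cosh z}.$$

Since $\rho\le z\coth z\le\cosh z$, (B2) gives $K\le\cosh(x/2)\,O_0\,e^{\Phi}$. For every $q$ and $\varepsilon$ we thus have

$$\frac MT-\Phi-\ln\cosh\frac x2\;\le\;-\ln K\;\le\;\frac{2M}T+\kappa . \tag{B3}$$

**Averages.** Since $P_b$ is uniform,

$$\left\langle\ln\cosh\frac{x_b}2\right\rangle=-\int_0^1\ln\!\left(2\sqrt{P(1-P)}\right)dP=1-\ln2,\qquad \langle|x_b|\rangle=2\ln2 .$$

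Inserting the left side of (B3) at $T_b$ and the right side at $T_e$ into (5) proves (7).

For (8), use the opposite sides. We have $T_ex_e=T_bx_b+\Delta F_{T_e}-\Delta F_{T_b}$ and $\ln\cosh(x/2)\le|x|/2$. Hence

$$\left\langle\ln\cosh\frac{x_e}2\right\rangle\le\frac{T_b\ln2+\Theta/2}{T_e},$$

and (8) follows.

**Independent levels.** Let $f(\phi)=-T\ln(1+e^{-\phi/T})$. A level at energy $\phi$, shifted by $u>0$, contributes to $M=-T\ln O_0$ the amount

$$f(\phi+u/2)-\frac{f(\phi)+f(\phi+u)}2=-\frac12\int_0^u\min(s,u-s)\,f''(\phi+s)\,ds .$$

Since $\int f''d\phi=-1$, the integral over $\phi$ equals $u^2/8$. The case $u<0$ is the same. Thus $\langle M\rangle=\sum_i\nu_iu_i^2/8$, as used in section 4.3.

## Appendix C: low temperature limit and examples

Here $g_0=1$.

**Proof of (9).** Take $T\le\lambda$ and write $p_\sigma=e^{-U_\sigma/T}/\zeta_\sigma$. Let $U=\max(U_0,U_1)$. The energies grow quadratically in $n$, and $q$ ranges over a bounded cell. There is therefore a constant $A$, independent of $q$ and $T$, such that

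$$1\le\zeta_\sigma\le A,\qquad \sum_n(1+U/\lambda)\,e^{-(U-B)/T}\le A .$$

Each term of (3) equals $\rho\,[P/p_0+(1-P)/p_1]^{-1}$. The term that minimizes $U$ shows that $K\ge e^{-B/T}/A$.

Every term is at most $\rho\,(1+e^{|x|})\,e^{-U/T}$. Also $\rho\le1+|z|$, and $2|z|\le|x|+U/T+\ln A$ by (A1). Summing over $n$ and combining with the lower bound,

$$|\ln K+B/T|\le A'+2|x|+\ln(\lambda/T),$$

where $A'$ depends only on the array. The last term is absent if $\rho=1$.

Next, $\Delta F_T=\Delta F_0-T\ln(\zeta_1/\zeta_0)$. It follows that $\Theta\le(T_b+T_e)\ln A$, so $\langle|x_e|\rangle$ is bounded at fixed $T_b/T_e$. The function $s\mapsto\ln(1+e^s)$ is 1-Lipschitz. Replacing $\ln K$ by $-B/T$ in (4) therefore gives (9), uniformly in $t$.

**Proof of (10).** By (B1) with $v=0$, the minimum over $n$ of $(U_0+U_1)/2$ is $M_0$, the value of $M$ at $T=0$. It is attained at the ground state $n^*$ for the offsets $q+\delta/2$. For nonnegative numbers,

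$$\tfrac12(U_0+U_1)\le\max(U_0,U_1)\le U_0+U_1 .$$

Hence $M_0\le B\le2M_0$. The ground state energy is periodic too, so $\langle M_0\rangle=\lambda/4$, and (10) follows.

**One junction.** Write $q=sv$ with $s$ uniform on $[-\frac12,\frac12]$. If $s<\frac12-d$, both ground states are $n=0$ and $B=0$. Otherwise they are $0$ and $v$, with

$$U_0(v)=E(1-2s),\qquad U_1(0)=2Ed-U_0(v).$$

All other configurations cost more. Since $U_0(v)$ is uniform on $[0,2Ed]$, the smaller of these two energies is uniform on $[0,Ed]$. Thus $\langle B\rangle=Ed^2/2=\lambda/2$.

**Orthogonal junctions.** In the configuration $n^*$, junction $j$ contributes an energy $b_j$ distributed like $B$ in the previous case. It adds to $U_0$ or to $U_1$ with equal probability, independently of its size and of the other junctions. Hence

$$M_0=\tfrac12\sum_jb_j,\qquad 0\le B-M_0\le\tfrac12\Big|\sum_j\pm b_j\Big| .$$

Both $M_0-\lambda/4$ and $\frac12\sum_j\pm b_j$ have mean square at most

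$$\tfrac14\sum_j\langle b_j^2\rangle=\tfrac1{12}\sum_jE_j^2d_j^3\le\frac{\lambda J_{\max}}{24} .$$

The triangle inequality then gives (11).

**Bound on $\Theta$.** For one junction, treat $n$ as an integer with thermal mean $\bar n$, and let primes denote $d/ds$. Then

$$F'=2E(s-\bar n),\qquad F''=2E-\frac{4E^2}{T}\,\mathrm{Var}\,n .$$

Periodicity gives $\langle\mathrm{Var}\,n\rangle=T/2E$.

For $|s|\le\frac12$, symmetry and monotonicity show that $\bar n$ has the sign of $s$ and that $|\bar n|\le\frac12$. Because $n$ is an integer, $\mathrm{Var}\,n\ge|\bar n|(1-|\bar n|)\ge\bar n^2$. Therefore $\langle(\bar n_e-\bar n_b)^2\rangle\le(T_b+T_e)/2E$.

Integrating $F'_e-F'_b$ over an interval of length $d$ and using Cauchy–Schwarz gives

$$\langle(\Delta F_{T_e}-\Delta F_{T_b})^2\rangle\le2Ed^2(T_b+T_e).$$

Orthogonal junctions contribute independent terms of zero mean, so these mean squares add. This proves $\Theta^2\le2\lambda(T_b+T_e)$.
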